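\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[A smoothing estimate for the Bergman projection]{A short proof of a smoothing estimate for the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bergman projection, conjugate holomorphic functions, hyperconvexity index}
\subjclass[2020]{Primary 32A25; Secondary 32A36.}

\begin{abstract}
We give a short proof of Thuc's theorem that, on a smoothly bounded pseudoconvex domain, the Bergman projection sends square-integrable conjugate holomorphic functions, and their products with smooth functions, into every Sobolev space of order less than half the hyperconvexity index. We replace the input by a bounded function with the same projection, and we estimate that projection by expanding a square. The only non-elementary result used is H\"ormander's estimate with smooth weights.
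\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain in $\mathbb{C}^{n}$ and $\delta$ is the distance to its boundary. We write $A^{2}(\Omega)$ for the holomorphic functions in $L^{2}(\Omega)$, $P:L^{2}(\Omega)\to A^{2}(\Omega)$ for the Bergman projection, and $PSH^{-}(\Omega)$ for the negative plurisubharmonic functions. A function $f$ is conjugate holomorphic when $\overline{f}$ is holomorphic. If $\partial\Omega$ is smooth and $0<t<2$, the Sobolev space $H^{t/2}(\Omega)$ is normed by
\begin{equation}\label{norm}
\|h\|_{H^{t/2}(\Omega)}^{2}=\int_{\Omega}|h|^{2}+\int_{\Omega}\int_{\Omega}\frac{|h(z)-h(\zeta)|^{2}}{|z-\zeta|^{2n+t}}\,dV_{\zeta}\,dV_{z}.
\end{equation}

On smoothly bounded domains, $P$ tends to improve conjugate holomorphic functions. Herbig, McNeal and Straube \cite[Theorem 1.10]{HMS14} showed that if $P:H^{k_{1}}(\Omega)\to H^{k_{2}}(\Omega)$ is bounded for some $k_{1},k_{2}\in\mathbb{N}$, then $P(f)\in H^{k_{2}}(\Omega)$ for every conjugate holomorphic $f\in L^{2}(\Omega)$. Herbig \cite{Her13} found that any negative Sobolev norm of $f$ controls the output. For pseudoconvex domains, with no hypothesis on $P$, L.~Chen and Zeytuncu \cite[Theorem 1.4]{ChZe17} obtained every Sobolev order below $\eta(\Omega)/(4n)$, where $\eta(\Omega)$ is the Diederich--Forn{\ae}ss index. Our purpose is to simplify the proof of the following stronger result of Thuc \cite[Theorem 1.1]{Thu19}.

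\begin{theorem}\label{main}
Let $\Omega\subset\mathbb{C}^{n}$ be bounded and pseudoconvex, with smooth boundary. Suppose that $\rho\in PSH^{-}(\Omega)$ satisfies $-\rho\leq C_{0}\delta^{\eta}$ with constants $C_{0},\eta>0$. Given $g\in C^{\infty}(\overline{\Omega})$, $k\in\mathbb{Z}^{+}$ and $0<t<\eta$, there is $C>0$ such that every conjugate holomorphic $f\in L^{2}(\Omega)$ satisfies
\[
\|P(fg)\|_{H^{t/2}(\Omega)}\leq C\int_{\Omega}|f|\,\delta^{k}.
\]
\end{theorem}

The supremum of the admissible $\eta$ is B.-Y.~Chen's hyperconvexity index $\alpha(\Omega)$ \cite{Che17}, so the theorem reaches every order below $\alpha(\Omega)/2$.

The proof in \cite{Thu19} proceeds by duality, and therefore needs pointwise bounds for projections of test functions. These are drawn from a weighted estimate for $P$, an upper bound for the Bergman kernel, and two results on sublevel sets of the pluricomplex Green function \cite{Blo05}, one of which requires a Diederich--Forn{\ae}ss exhaustion. We work on the input instead: $P(fg)=P(v)$ for a function $v$ with $\sup|v|\leq C\int_{\Omega}|f|\delta^{k}$. Of the tools just listed, only the following weighted estimate is then needed.

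\begin{theorem}\label{weighted}
Let $\Omega\subset\mathbb{C}^{n}$ be bounded and pseudoconvex, let $\rho\in PSH^{-}(\Omega)$ be bounded, and let $0<r<1$. Then
\[
(1-r)\int_{\Omega}|P(v)|^{2}(-\rho)^{-r}\leq\int_{\Omega}|v|^{2}(-\rho)^{-r},\qquad v\in L^{2}(\Omega).
\]
\end{theorem}

\begin{remark}
This inequality is due to Berndtsson and Charpentier \cite{BeCh00}, and the constant to Thuc \cite[Proposition 2.1]{Thu18}. We keep the idea of applying $\dbar$ to a weight times a holomorphic function; see also \cite[Proposition 2.1]{Che17}. Our holomorphic function is $P(v)$ itself. With this choice we avoid the weighted Bergman projections, the minimal solutions and the convergence of Bergman projections along an exhaustion that are used in \cite{Thu18,Thu19}.
\end{remark}

\begin{remark}
The passage from $fg$ to $v$ rests on Herbig's identity \cite[Theorem 1.2 and \S3.2]{Her13}. We derive it by Bell's device of subtracting derivatives of functions that vanish on the boundary \cite{Bel81}, with no tangential vector fields or boundary integrals. Two further steps have close models in \cite[Theorem 2.1 and Lemma 2.2]{ChZe17}: absorbing the growth of a holomorphic function into a power of $\delta$, and combining the estimate of \cite{BeCh00} with the integrability of $\delta^{-r}$. There they yield $L^{p}$ bounds in terms of $\eta(\Omega)$.
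\end{remark}

Section \ref{sec2} contains the proof of Theorem \ref{weighted}. In Section \ref{sec3} we deduce Theorem \ref{main}, and prove the two classical facts used along the way.

\section{Proof of Theorem \ref{weighted}}\label{sec2}

We use H\"ormander's estimate \cite{Hor65} in the following standard form, see \cite[Th\'eor\`eme 4.1]{Dem82}. \emph{Let $D$ be a bounded pseudoconvex domain. Let $\psi$ be a strictly plurisubharmonic function and $\beta$ a $\dbar$-closed $(0,1)$-form, both smooth near $\overline{D}$. Then $\dbar u=\beta$ has a solution on $D$ with}
\[
\int_{D}|u|^{2}e^{-\psi}\leq\int_{D}|\beta|_{i\partial\dbar\psi}^{2}\,e^{-\psi}.
\]
Here $|\beta|_{i\partial\dbar\psi}^{2}$ is, at each point, the least $H$ such that $i\overline{\beta}\wedge\beta\leq H\,i\partial\dbar\psi$.

\begin{proof}[Proof of Theorem \ref{weighted}]
Fix $\varepsilon>0$, and put $h=P(v)$ and $w=(\varepsilon-\rho)^{-r}$. Both $w$ and $1/w$ are bounded. We claim that some $F\in A^{2}(\Omega)$ satisfies
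\begin{equation}\label{approx}
\int_{\Omega}\frac{|wh-F|^{2}}{w}\leq r\int_{\Omega}|h|^{2}w.
\end{equation}
Granting this, expand the square and use that $v-h$ is orthogonal to $F$:
\begin{align*}
(1-r)\int_{\Omega}|h|^{2}w&\leq\int_{\Omega}\Bigl(2\operatorname{Re}(h\overline{F})-\frac{|F|^{2}}{w}\Bigr)\\
&=\int_{\Omega}\Bigl(2\operatorname{Re}(v\overline{F})-\frac{|F|^{2}}{w}\Bigr)\leq\int_{\Omega}|v|^{2}w.
\end{align*}
The theorem follows by monotone convergence as $\varepsilon\downarrow0$.

To find $F$, exhaust $\Omega$ by an increasing sequence of pseudoconvex domains $\Omega_{j}\Subset\Omega$. Mollify $\rho$ and add $(|z|^{2}-R^{2})/j$, where $\Omega\subset B(0,R)$. This gives smooth, negative, strictly plurisubharmonic functions $\rho_{j}$ near $\overline{\Omega_{j}}$ that tend pointwise to $\rho$. Write $w_{j}=(\varepsilon-\rho_{j})^{-r}=e^{\psi_{j}}$. Then
\[
i\partial\dbar\psi_{j}=\frac{r\,i\partial\dbar\rho_{j}}{\varepsilon-\rho_{j}}+\frac{1}{r}\,i\partial\psi_{j}\wedge\dbar\psi_{j},
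\qquad\text{so}\qquad|\dbar\psi_{j}|_{i\partial\dbar\psi_{j}}^{2}\leq r.
\]
Let $u_{j}$ be given by H\"ormander's estimate on $\Omega_{j}$ for the weight $\psi_{j}$ and the form $\dbar(w_{j}h)=w_{j}h\,\dbar\psi_{j}$. Then $F_{j}=w_{j}h-u_{j}$ is holomorphic on $\Omega_{j}$, and
\begin{equation}\label{approxj}
\int_{\Omega_{j}}\frac{|w_{j}h-F_{j}|^{2}}{w_{j}}\leq r\int_{\Omega_{j}}|h|^{2}w_{j}.
\end{equation}
As $w_{j}\leq\varepsilon^{-r}$, this implies $\|F_{j}\|_{L^{2}(\Omega_{j})}\leq2\varepsilon^{-r}\|h\|_{L^{2}(\Omega)}$. By Montel's theorem and Fatou's lemma, a subsequence converges locally uniformly to some $F\in A^{2}(\Omega)$. Fatou's lemma on the left of \eqref{approxj} and dominated convergence on the right give \eqref{approx}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

From now on $\partial\Omega$ is smooth. Fix $\sigma\in C^{\infty}(\overline{\Omega})$ that is positive in $\Omega$ and agrees with $\delta$ near $\partial\Omega$, and write $\partial_{j}=\partial/\partial z_{j}$. We begin with Herbig's identity, stated as an equality of projections.

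\begin{lemma}\label{flat}
For $g\in C^{\infty}(\overline{\Omega})$ and each integer $m\geq0$ there is $g_{m}\in C^{\infty}(\overline{\Omega})$ such that $P(fg)=P(f\sigma^{m}g_{m})$ for all conjugate holomorphic $f\in L^{2}(\Omega)$.
\end{lemma}

\begin{proof}
Take $g_{0}=g$, and suppose that $g_{m}$ has been found. The function $\sigma^{2}+\sum_{j}|\partial_{j}\sigma|^{2}$ has no zero on $\overline{\Omega}$. Multiplying and dividing $g_{m}$ by it, we can write
\[
g_{m}=a_{0}\sigma+(m+1)\sum_{j=1}^{n}a_{j}\,\partial_{j}\sigma,\qquad a_{0},\dots,a_{n}\in C^{\infty}(\overline{\Omega}).
\]
Set $g_{m+1}=a_{0}-\sum_{j=1}^{n}\partial_{j}a_{j}$. Then
\[
\sigma^{m}g_{m}-\sigma^{m+1}g_{m+1}=\sum_{j=1}^{n}\partial_{j}(\sigma^{m+1}a_{j}),
\]
so it is enough to show that $f\,\partial_{j}(\sigma^{m+1}a_{j})$ is orthogonal to each $h\in A^{2}(\Omega)$. For $\varepsilon>0$, the function $\phi_{\varepsilon}=\max(\sigma-\varepsilon,0)^{m+1}a_{j}$ is Lipschitz with compact support in $\Omega$. Since $\partial_{j}(f\overline{h})=0$, we have $\int_{\Omega}f\overline{h}\,\partial_{j}\phi_{\varepsilon}=0$. As $\varepsilon\downarrow0$, the functions $\partial_{j}\phi_{\varepsilon}$ stay uniformly bounded and tend pointwise to $\partial_{j}(\sigma^{m+1}a_{j})$. Because $f\overline{h}\in L^{1}(\Omega)$, dominated convergence gives the orthogonality.
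\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants implied by $\lesssim$ do not depend on $f$. Let $m=2n+k$ and $v=f\sigma^{m}g_{m}$, so that $P(fg)=P(v)$ by Lemma \ref{flat}. On the ball $B_{z}=B(z,\delta(z)/2)$ we have $\delta(z)/2<\delta<3\delta(z)/2$. Hence the mean value property of $f$ gives
\[
|v(z)|\lesssim\delta(z)^{2n+k}|f(z)|\lesssim\delta(z)^{k}\int_{B_{z}}|f|\lesssim\int_{\Omega}|f|\,\delta^{k},\qquad z\in\Omega.
\]

Let $r=t/\eta<1$. By hypothesis, $\rho$ is bounded and $\delta^{-t}\lesssim(-\rho)^{-r}$. Hopf's lemma (Fact \ref{hopf} below) gives $\delta\lesssim-\rho$. It follows that $t<\eta\leq1$ and that $\int_{\Omega}(-\rho)^{-r}\lesssim\int_{\Omega}\delta^{-r}<\infty$. By Fact \ref{sobolev} below and Theorem \ref{weighted},
\begin{align*}
\|P(fg)\|_{H^{t/2}(\Omega)}^{2}&\lesssim\int_{\Omega}|P(v)|^{2}\delta^{-t}\lesssim\int_{\Omega}|P(v)|^{2}(-\rho)^{-r}\\
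&\lesssim\int_{\Omega}|v|^{2}(-\rho)^{-r}\lesssim\sup_{\Omega}|v|^{2}\lesssim\Bigl(\int_{\Omega}|f|\,\delta^{k}\Bigr)^{2}.\qedhere
\end{align*}
\end{proof}

Both facts are classical; the second is usually quoted from \cite[Lemma 1]{Det81} and \cite[Theorem 4.2]{JeKe95}. We add direct proofs for completeness.

\begin{fact}\label{hopf}
If $\rho$ is negative and subharmonic on $\Omega$, then $\delta\lesssim-\rho$.
\end{fact}

\begin{proof}
Choose $b>0$ so small that $\delta$ is smooth on the closure of $U=\{z\in\Omega:\delta(z)<b\}$. For large $A$ we have $\Delta e^{A\delta}=Ae^{A\delta}(A+\Delta\delta)\geq0$ on $U$. Being upper semicontinuous, $\rho$ has a negative maximum on the compact set $\Omega\setminus U$. So for small $c>0$ the function $\rho+c(e^{A\delta}-1)$ is negative on $\Omega\setminus U$. It is subharmonic on $U$, and its upper limit at $\partial\Omega$ is at most $0$. By the maximum principle, $-\rho\geq c(e^{A\delta}-1)\geq cA\delta$ on all of $\Omega$.
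\end{proof}

\begin{fact}\label{sobolev}
For $0<t<2$, all holomorphic $h$ on $\Omega$ satisfy $\|h\|_{H^{t/2}(\Omega)}^{2}\lesssim\int_{\Omega}|h|^{2}\delta^{-t}$, with a constant independent of $h$.
\end{fact}

\begin{proof}
As $\delta$ is bounded, only the double integral in \eqref{norm} needs an estimate. By symmetry we may restrict it, at the cost of a factor $2$, to the pairs with $|h(\zeta)|\leq|h(z)|$. For these,
\[
|h(z)-h(\zeta)|^{2}\lesssim\min\Bigl(1,\frac{|z-\zeta|^{2}}{\delta(z)^{2}}\Bigr)\,\delta(z)^{-2n}\int_{B_{z}}|h|^{2}.
\]
Indeed, if $|z-\zeta|<\delta(z)/4$, this follows from Cauchy's estimate for $\nabla h$ on $B(z,\delta(z)/4)$. Otherwise it follows from $|h(z)-h(\zeta)|\leq2|h(z)|$ and the mean value property. Integrating in $\zeta$ and using $0<t<2$, we bound the double integral by a constant times
\[
\int_{\Omega}\delta(z)^{-2n-t}\int_{B_{z}}|h(\xi)|^{2}\,dV_{\xi}\,dV_{z}.
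\]
If $\xi\in B_{z}$, then $\delta(z)>2\delta(\xi)/3$ and $z\in B(\xi,\delta(\xi))$. Integrating first in $z$ therefore gives at most a constant times $\int_{\Omega}|h|^{2}\delta^{-t}$.
\end{proof}

\end{document}
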